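\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\La}{\Lambda}
\newcommand{\hL}{\hat\Lambda}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\Perf}{{\rm Perf}}
\newcommand{\coker}{{\rm coker}}
\newcommand{\im}{{\rm im}}
\newcommand{\id}{{\rm id}}
\newcommand{\rel}{{\rm rel}}
\newcommand{\np}{{\rm np}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eop}{\hspace*{\fill}$\square$}
\begin{document}

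\begin{center}
{\LARGE\bf Refined Euler Characteristics and the\\[0.4cm]
$K$-Theory of Nearly Perfect Complexes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\footnotesize {\bf Abstract}. We show that the $K$-theory of nearly perfect complexes over any $\ZZ$-torsion-free ring $\La$ is $K(\La)\times K(\QQ\otimes\La)$. This extends the refined Euler characteristic of Burns, K\"ock and Snaith from group rings of finite groups to all such rings and to all degrees, proves that it is additive, and determines all other additive invariants.}
\end{quote}

\section*{Introduction}

Suppose that a finite group $G$ acts freely on a smooth projective, geometrically connected surface $X$ over a finite field, and that $X$ has finite Brauer group. Then $C=R\Gamma_{\rm et}(X,\GG_m)$ has finite projective dimension over $\ZZ[G]$, but it is not perfect, since $H^3(C)$ is dual to ${\rm Pic}(X)$. It is the basic example of a {\em nearly perfect complex}, a notion due to Chinburg, Kolster, Pappas and Snaith \cite{CKPS}. This is a bounded complex $C$ of cohomologically trivial $\ZZ[G]$-modules, together with lattices $L_i$ and embeddings
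\[\tau_i:\Hom(L_i,\QQ/\ZZ)\hookrightarrow H^i(C)\]
whose cokernels $F^i$ are finitely generated.

In \cite{CKPS} such a complex is given an Euler characteristic $\chi(C)\in K_0(\ZZ[G])$. The main theorem of Burns, K\"ock and Snaith (Theorem~(3.9) in \cite{BKS}) refines this class. Let $H_C$ be the graded module with components $(\QQ\otimes F^i)\oplus\Hom(L_{i+1},\QQ)$. Given a field $E$ of characteristic zero and an isomorphism $\lambda$ from the odd to the even part of $E\otimes H_C$, they construct a canonical preimage $\chi^\rel(C,\lambda)$ of $\chi(C)$ in the relative group $K_0(\ZZ[G],E[G])$, and they compute its image in relative $G$-theory from the cohomology of $C$. For {\em perfect} complexes the theory has since been developed over general rings, with additivity, by means of determinant functors; see \cite{BF}, \cite{Bu}, \cite{BB} and \cite{Br}. For nearly perfect complexes, the introduction of \cite{BKS} reports additivity criteria of Burns, which require a condition on cohomology.

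In this paper $\ZZ[G]$ is replaced by an arbitrary ring $\La$, and the positive integers by a countable multiplicative set $T$ of central non-zero-divisors. We put $A=T^{-1}\La$. In \S1 we define nearly perfect complexes in this generality; for $\ZZ[G]$ they are exactly those of \cite{CKPS}. They are not closed under mapping cones (the cone of a map $\QQ/\ZZ[-1]\ra\ZZ$ can be $\QQ$). Nevertheless their exact triangles and longer flags form a simplicial space, and so define a $K$-theory space $K^\np(\La)$. Our first main result, Theorem~(4.1), is a canonical equivalence
\[(\chi,\rho):K^\np(\La)\;\stackrel{\sim}{\longrightarrow}\;K(\La)\times K(A),\]
where $\rho$ is induced by $C\mapsto T^{-1}C$. In degree~$0$ the map $\chi$ extends the Euler characteristic of \cite{CKPS}. In degree~$1$ it gives every automorphism of a nearly perfect complex a determinant in $K_1(\La)$.

Our second main result, Theorem~(5.2), is the relative form of the first. For any ring homomorphism $A\ra B$ and any trivialization $\theta$ of $H_C$ over $B$, it provides a canonical class $\chi^\rel(C,\theta)\in K_0(\La,B)$ with the following properties.\\
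(i) It lifts $\chi(C)$, and it is given by the expected formula in $G$-theory when $\La$ is Noetherian and $A$ is regular. In the situation of \cite{BKS} it is exactly the class defined there.\\
(ii) It satisfies an additivity formula for {\em every} exact triangle of nearly perfect complexes.\\
(iii) The Grothendieck group of trivialized nearly perfect complexes is $K_0(\La,B)\oplus K_0(A)$. Thus every additive invariant is a function of $\chi^\rel(C,\theta)$ and $[T^{-1}C]$, and there are no relations between these two. The same holds in all higher degrees.

For finite $G$, property (ii) could also be approached one prime at a time through \cite{BB}. As far as we know, Theorem~(4.1) and property (iii) are new even for finite $G$.

The proof in \cite{BKS} rests on a mapping cone which turns $C$ into a perfect complex with the same completion. No such perfect complex need exist when $G=\ZZ^2$ (Example~(1.5)), so a different argument is required. Our definition asks that the components of $H_C$ have finite projective dimension over $A$. This is automatic for orders in semisimple algebras and for group rings of polycyclic-by-finite groups. It cannot be omitted: without it the $l$-adic Euler characteristics need not come from any global class (Example~(1.6)).

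We proceed as follows. A nearly perfect complex is glued from a perfect complex over the completion $\hL$ and from data over $A$ and $A'=T^{-1}\hL$. These data include a perfect complex over $A'$ of which only the {\em cohomology} is defined over $A$. The central step, Theorem~(3.3), says that the $K$-theory of such complexes is still $K(A)$. It is a relative of the theorem of the heart of Neeman \cite{Ne} and Barwick \cite{Ba2}, and it includes a form of Neeman's theorem on the $K$-theory of long exact sequences. We prove it by filtering flags by interval modules, as one does for quivers of type~A. The simplicial lemmas of \S2, which come from Waldhausen's proof of additivity \cite{Wa}, then reduce Theorem~(4.1) to Karoubi's Mayer--Vietoris theorem. Gluing virtual objects over $\hL$ and $A$ is an idea of Burns and Flach \cite{BF}, and the category of triples in Lemma~(1.1) is of the kind used by Tamme \cite{Ta}.

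\bigskip

{\em Notations.} Rings are unital, modules are left modules and complexes are cochain complexes. We fix $\La$ and $T$ as above, write $M_T$ for $T^{-1}M$, and put
\[A=\La_T,\qquad \hL=\varprojlim_{s\in T}\La/s\La,\qquad A'=\hL_T .\]
Torsion means $T$-torsion, and ${}_sM$ is the kernel of $s$ on $M$. Derived base change from $A$ to $A'$ is written $X\mapsto X'$, and derived base change to another ring $B$ is written $X\mapsto X_B$. The even and odd parts of a graded module $M$ are $M^+$ and $M^-$. A module is {\em of type $FP_\infty$} if it has a resolution by finitely generated free modules.

We write $D(R)$ for the derived $\infty$-category of a ring $R$ and $\Perf(R)$ for the subcategory of perfect complexes. The space of objects of an $\infty$-category $\cC$ is $\cC^\simeq$. Limits, colimits and fibres of spaces are meant in the homotopical sense. An {\em $n$-flag} is an object $(X_{ij})_{0\le i\le j\le n}$ of Waldhausen's $S_n\cC$, that is, a chain of cofibrations $0=X_{00}\ra X_{01}\ra\cdots\ra X_{0n}$ with its cofibres $X_{ij}=X_{0j}/X_{0i}$. If $\cC$ is stable, all maps are cofibrations. We put $K(\cC)=\Omega|S_\bullet\cC^\simeq|$ and $K(R)=K(\Perf(R))$, and $[X]$ is the point given by an object $X$.

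\section*{\S 1 Nearly Perfect Complexes over Arbitrary Rings}

In this section we restate the definition of \cite{CKPS} in terms of completions, where it makes sense for every ring.

As $T$ is countable, it contains a sequence $s_1\,|\,s_2\,|\cdots$ which is cofinal for divisibility. Passing to the limit over $t$ in $0\ra\La/t\La\ra\La/st\La\ra\La/s\La\ra0$ shows that each $s\in T$ is a central non-zero-divisor of $\hL$, and that $\hL/s\hL=\La/s\La$. For $C\in D(\La)$ we put
\[C/s=\La/s\La\otimes^L_\La C,\qquad \hat C=R\varprojlim C/s\;\in D(\hL).\]
The map $C\ra\hat C$ induces a map $u_C:(C_T)'\ra\hat C_T$ in $D(A')$.

{\bf (1.1) Lemma.} {\em The functor $C\mapsto(\hat C,C_T,u_C)$ is an equivalence from the full subcategory of $D(\La)$ on which $\hat C$ and $C_T$ are perfect to the $\infty$-category of triples $(M,X,u)$ with $M\in\Perf(\hL)$, $X\in\Perf(A)$ and $u:X'\ra M_T$. All such $C$ have finite flat dimension.}

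{\em Proof.} The category $D(\La)$ is the recollement of $D(A)$ and its right orthogonal, the category of complete complexes (see \S A.8 in \cite{Lu}). In other words, it is equivalent to the category of triples consisting of a complete complex $M$, an object $X$ of $D(A)$ and a map $X\ra M_T$, and $C=M\times_{M_T}X$. The module $\hL$ is complete and the cone of $\La\ra\hL$ lies in $D(A)$, so $R\Hom_\La(\hL,\hL)=\hL$. Hence restriction of scalars embeds $\Perf(\hL)$ fully faithfully in the complete complexes. The first claim follows by adjunction. The cone of $C\ra C_T$ is that of $M\ra M_T$. It lies in the thick subcategory generated by $A'/\hL=A/\La$, which gives the second claim. \eop

The pullback square just used has an exact sequence
\begin{equation}\label{mv}
\cdots\ra H^i(C)\ra H^i(\hat C)\oplus H^i(C)_T\ra H^i(\hat C)_T\stackrel{\beta}{\ra}H^{i+1}(C)\ra\cdots .
\end{equation}
We choose the sign so that $\beta(m/s)$ is the Bockstein of the image of $m$ in $H^i(C/s)$.

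Let $\cH$ be the category of $A$-modules $W$ which have a finite resolution by finitely generated projective modules and satisfy ${\rm Tor}^A_q(A',W)=0$ for $q>0$. It is closed under extensions and kernels of epimorphisms. Consequently {\em all images in a bounded exact sequence of modules of $\cH$ lie in $\cH$}, and such a sequence stays exact over $A'$.

{\bf (1.2) Definition.} A {\em nearly perfect complex} is an object $C$ of $D(\La)$ with $\hat C$ perfect, together with $A$-modules $W^i$ and $A'$-linear maps $\pi^i$, subject to two conditions. First, the modules $V^i:=H^i(C)_T$ and $W^i$ lie in $\cH$ and almost all vanish. Second, the sequences
\begin{equation}\label{def}
0\ra (V^i)'\stackrel{u_C}{\longrightarrow}H^i(\hat C)_T\stackrel{\pi^i}{\longrightarrow}(W^i)'\ra0
\end{equation}
are exact. A {\em morphism} is a map $f$ of complexes together with maps $g^i$ between the modules $W^i$ which are compatible with the $\pi^i$. We write $H_C$ for the graded module $V\oplus W$, viewed as a perfect complex over $A$ with zero differential.

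Part (a) of the next proposition extends Proposition~(2.2) of \cite{BKS}.

{\bf (1.3) Proposition.} {\em \\
(a) Let $C$ be a bounded complex of flat $\La$-modules with exact sequences
\[0\ra N^{i-1}_T/N^{i-1}\stackrel{\tau_i}{\longrightarrow}H^i(C)\ra F^i\ra0 .\]
Assume that the $N^i$ and $F^i$ are of type $FP_\infty$ and almost all zero, that $N^i$ is torsion-free, that the torsion of $F^i$ is killed by one element of $T$, and that $N^i_T$ and $F^i_T$ have finite projective dimension. Then $C$ has a unique nearly perfect structure with $W^i=N^i_T$ and
\begin{equation}\label{tau}
\beta=\tau_{i+1}\circ(\pi^i\bmod\hat N^i).
\end{equation}
The sequences (\ref{def}) are the localizations of exact sequences
\begin{equation}\label{int}
0\ra\hat F^i\ra H^i(\hat C)\ra\hat N^i\ra0 .
\end{equation}
(b) If $\La$ is left Noetherian, every nearly perfect complex arises as in (a), from unique $N^i\subseteq W^i$ and $\tau_i$. A pair $(f,g)$ is a morphism if and only if $g$ preserves the $N^i$ and is compatible with $f$ and the $\tau_i$.}

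{\em Proof.} \\
(a) Let $F$ be one of the $F^i$ or $N^i$. Completing a resolution by finitely generated free modules gives $\hat F=\hL\otimes^L_\La F$. The tower $({}_sF)_s$ is pro-zero, so $\hat F$ is the module $\varprojlim F/sF$. Hence $\hat F$ is of type $FP_\infty$ over $\hL$, and $F_T\in\cH$. Moreover $\hat N^i$ is torsion-free and $\hat N^i_T/\hat N^i=N^i_T/N^i$, so (\ref{tau}) makes sense. We have exact sequences of towers
\[0\ra F^i/sF^i\ra H^i(C/s)\ra{}_sH^{i+1}(C)\ra0,\]
\[0\ra N^i/sN^i\ra{}_sH^{i+1}(C)\ra{}_sF^{i+1}\ra0,\]
where $n\in N^i$ is sent to $\tau_{i+1}(n/s)$. All $\varprojlim^1$-terms vanish, and in the limit we obtain (\ref{int}). Its localization is a sequence (\ref{def}) which satisfies (\ref{tau}). Since $\bigcap_s s\hat N^i=0$, an $A'$-linear map with image in $\hat N^i$ is zero. This proves uniqueness.

It remains to see that $\hat C$ is perfect. By (\ref{int}) it is represented by a complex $P$ of finitely generated free $\hL$-modules which is bounded above. Choose $a$ below all degrees in which $C$ or $H(\hat C)$ is non-zero, and put $M=\coker(P^{a-1}\ra P^a)$. As $P/sP\simeq C/s$, the finitely presented $\La/s\La$-module $M/sM$ is flat, hence projective. We can therefore choose sections of the maps $P^a/s_rP^a\ra M/s_rM$ compatibly in $r$. Their limit is a map $M\ra P^a$ which is a section modulo every $s$. Since $M$ embeds in $P^{a+1}$, we have $\bigcap_s sM=0$. So this map is a section, $M$ is projective, and $\hat C$ is perfect.

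(b) By the beginning of the proof of (a), completion is exact on finitely generated modules and takes them to modules of type $FP_\infty$. Let $U$ be a finitely generated $A$-module. We claim that a finitely generated $\hL$-submodule of $U'$ which spans $U'$ is the completion of a unique finitely generated $\La$-submodule spanning $U$. Indeed, fix one such $U_0\subseteq U$. The given submodule lies between $s\hat U_0$ and $s^{-1}\hat U_0$ for some $s$, and $s^{-1}\hat U_0/s\hat U_0=s^{-1}U_0/sU_0$.

Now let $C$ be nearly perfect. It has finite flat dimension by Lemma~(1.1). Assume, by descending induction, that $H^j(\hat C)$ is of type $FP_\infty$ for $j>i$. Then $M=H^i(\hat C)$ is finitely presented. By the claim $\pi^i(M)=\hat N^i$ for a unique $N^i\subseteq W^i$, so the kernel $J$ of $M\ra\hat N^i$ is finitely presented. By the claim again, the image of $J$ in $J_T=(V^i)'$ is the completion of some $F_0\subseteq V^i$. So the torsion submodule $J_0$ of $J$ is finitely generated over $\hL$, and hence over some $\La/s\La$. It follows that $M$ is of type $FP_\infty$, and the induction continues.

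Since $V^i/F_0=(V^i)'/\hat F_0$, the kernel of $M\oplus V^i\ra M_T$ is an extension $F^i$ of $F_0$ by $J_0$, and the cokernel is $(W^i)'/\hat N^i=W^i/N^i$. Thus (\ref{mv}) yields sequences as in (a) for which (\ref{tau}) holds. Conversely (\ref{tau}) forces $\hat N^i=\pi^i(\ker\beta)=\pi^i(M)$ and then determines $\tau_{i+1}$. These constructions are natural, so morphisms respect them. If a pair $(f,g)$ respects them, then by (\ref{tau}) the map $\pi^i\hat f-(g^i)'\pi^i$ has image in $\hat N^i$, and so vanishes. \eop

{\em (1.4) Example.} Let $\La=\ZZ[G]$ with $G$ finite. Here and in the next two examples $T$ is the set of positive integers. Flat modules are cohomologically trivial, and cohomologically trivial modules have projective dimension at most~$1$. So Proposition~(1.3), with $N^i=\Hom(L_{i+1},\ZZ)$, identifies our nearly perfect complexes with those of \cite{CKPS}. The $l$-component of (\ref{int}) is the sequence of Proposition~(2.2) in \cite{BKS}.

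{\em (1.5) Example.} Let $\La=\ZZ[x^{\pm1},y^{\pm1}]$, with augmentation ideal $I$, and choose $a\in\hat\ZZ\setminus\ZZ$. Let $x$ and $y$ act on $M=\hat\ZZ^2$ by
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$. As an extension of $\hat\ZZ$ by $\hat\ZZ$, the $\hL$-module $M$ is perfect. The inclusion $u:\QQ'\ra M_T$ of the first coordinate defines, by Lemma~(1.1), a nearly perfect complex $C$ with $V^0=W^0=\QQ$. Its non-zero cohomology groups are $H^0(C)=\ZZ$ and $H^1(C)=\QQ/\ZZ$.

No perfect complex $P$ has $\hat P\simeq\hat C$. For otherwise $H^0(P)/I^2H^0(P)$ would be a finitely generated abelian group with completion $M$. Then $x$ and $y$ would act on it by integer matrices with $x\ne1$ and $y-1=a(x-1)$, which forces $a\in\ZZ$. So the cone construction of \cite{BKS} has no analogue for $C$.

{\em (1.6) Example.} Let $\La=\left(\begin{smallmatrix}\ZZ&\ZZ\epsilon\\ \ZZ\epsilon&\ZZ\end{smallmatrix}\right)$ with $\epsilon^2=0$. The columns $P_1$ and $P_2$ give a basis of $K_0(\La)$ and of each $K_0(\ZZ_l\otimes\La)$. For $b-a$ odd and positive, let $X_{ab}$ be the complex $P_2\ra P_1\ra\cdots\ra P_2\ra P_1$ in degrees $a,\dots,b$ with differential $\epsilon$. Its cohomology is $N=P_1/\epsilon P_2$ in degrees $a$ and $b$, and zero elsewhere. Put
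\[C[1]=\big((X_{01}\oplus X_{23})\otimes\QQ_2/\ZZ_2\big)\;\oplus\;\bigoplus_{l\ne2}\big((X_{03}\oplus X_{12})\otimes\QQ_l/\ZZ_l\big).\]
Then $H^i(C)=N\otimes\QQ/\ZZ$ for $1\le i\le4$, and the other groups vanish. Up to quasi-isomorphism $C$ satisfies all hypotheses of Proposition~(1.3)(a), except that $\QQ\otimes N$ has infinite projective dimension. The $l$-adic completion of $C$ has class $2([P_2]-[P_1])$ for $l=2$ and class $[P_2]-[P_1]$ for $l\neq2$. No element of $K_0(\La)$ has these images.

\section*{\S 2 Three Lemmas on Simplicial Spaces}

The standard additivity, localization and cofinality theorems do not apply to the simplicial spaces that we shall meet. In this section we prove substitutes for them.

Call a simplicial $\infty$-category $\cC_\bullet$ {\em ordered} if $\cC_0$ is contractible and, for each $y\in\cC_n$, the map $\Delta^n\ra\cC_\bullet$, $\alpha\mapsto\alpha^*y$, extends to the simplicial poset $m\mapsto\Hom([m],[n])$, with the pointwise order. Every $S_\bullet$-construction is ordered, since $\alpha\le\beta$ gives maps $y_{\alpha(i)\alpha(j)}\ra y_{\beta(i)\beta(j)}$. The homotopy in the following proof is Waldhausen's (\S1.4 in \cite{Wa}).

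{\bf (2.1) Lemma.} {\em Let $\cC_\bullet$ be ordered, and let $\cE_\bullet\ra\cC_\bullet$ be a left fibration in each degree. Let $D_\bullet$ be its fibre over the base point, and let $r:\cE^\simeq_\bullet\ra D_\bullet$ be a retraction. Then for every simplicial space $Z$ over $\cC^\simeq_\bullet$ the map
\[({\rm pr},r):|Z\times_{\cC^\simeq_\bullet}\cE^\simeq_\bullet|\ra|Z|\times|D_\bullet|\]
is an equivalence.}

{\em Proof.} Both sides commute with colimits in $Z$, so we may take $Z=\Delta^n$. Let $\cG_m\ra\Hom([m],[n])$ be the pullback of $\cE_m$ to the poset. Then $F=\cG_\bullet^\simeq$ is the fibre product in question. Because we have a left fibration, the space of arrows of $\cG_m$ maps by an equivalence, naturally in $m$, to the space of pairs consisting of an object over some $\alpha$ and an inequality $\alpha\le\beta$. Inverting this equivalence and taking targets defines transport from $\alpha$ to $\beta$ as a simplicial map.

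For $v:[m]\ra[1]$ put $\alpha_v(i)=\alpha(i)$ if $v(i)=0$, and $\alpha_v(i)=n$ if $v(i)=1$. Transport along $\alpha\le\alpha_v$ is a homotopy $F\times\Delta^1\ra F$. It starts at the identity, ends in the fibre over the vertex $n$, and is constant on that fibre. That fibre is $D_\bullet$. Hence $|D_\bullet|\ra|F|$ is an equivalence, and so is its left inverse $|r|$. \eop

Put $\cM=\Perf(\hL)$. Let $\cK$ be the kernel and $\cT$ the essential image of the localization functor $\cM\ra\Perf(A')$. This functor inverts $T$ on mapping spectra. So $\cT$ is a dense stable subcategory of $\Perf(A')$. By Theorem~2.1 in \cite{Th}, it consists of the complexes whose class vanishes in
\[\Gamma:=\coker(K_0(\hL)\ra K_0(A')).\]

{\bf (2.2) Lemma.} {\em For every simplicial space $Z$ over $S_\bullet\cT^\simeq$ we have}
\[|Z\times_{S_\bullet\cT^\simeq}S_\bullet\cM^\simeq|\;\simeq\;|Z|\times_{|S_\bullet\cT^\simeq|}|S_\bullet\cM^\simeq| .\]

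{\em Proof.} For $y\in S_n\cT$ let $F^y$ be the pullback of $S_\bullet\cM^\simeq$ along $y:\Delta^n\ra S_\bullet\cT^\simeq$. We shall show that the inclusion of the fibre $S_\bullet\cK^\simeq$ over any vertex of $\Delta^n$ induces an equivalence onto $|F^y|$. Then all maps $|F^{\alpha^*y}|\ra|F^y|$ are equivalences. By Puppe's theorem (\cite{Pu}; cf.\ Lemma~1.4.B in \cite{Wa}), the spaces $|F^y|$ are then the fibres of $|S_\bullet\cM^\simeq|\ra|S_\bullet\cT^\simeq|$. For the same reason they are the fibres of the realization of the pullback to $Z$, and the lemma follows.

By clearing denominators in the chain $y_{01}\ra\cdots\ra y_{0n}$ we lift $y$ to a flag $\tilde y\in S_n\cM$. Let $\tilde F_m$ be the space of triples $(\alpha,M,f)$, where $\alpha:[m]\ra[n]$, $M\in S_m\cM$, and $f:\alpha^*\tilde y\ra M$ has cone in $S_m\cK$. Let $\cE_m$ be the $\infty$-category whose objects are the maps in $S_m\cM$ with cone in $S_m\cK$, and whose morphisms are the pushout squares. Taking the source is a left fibration $\cE_m\ra S_m\cM$, and taking the cone is a retraction onto its fibre $S_m\cK^\simeq$. By Lemma~(2.1), the cone gives an equivalence $|\tilde F|\ra|S_\bullet\cK^\simeq|$. Hence the inclusion in $\tilde F$ of the fibre over any vertex is an equivalence on realizations.

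Now consider the tower $\tilde y\leftarrow\tilde y\leftarrow\cdots$ given by multiplication by the quotients $s_{r+1}/s_r$. Its localization is equivalent to the constant tower $y$. Mapping spectra of flags are finite limits of mapping spectra of complexes. So, along this tower,
\[\varinjlim\Map(\alpha^*\tilde y,M)\simeq\Map(\alpha^*y,M_T).\]
Restricting to the components of equivalences on the right gives $F^y\simeq\varinjlim(\tilde F\ra\tilde F\ra\cdots)$ over $\Delta^n$. Our assertion passes to this colimit. \eop

Let $Z$ be a simplicial $E_\infty$-monoid with $Z_0$ contractible, and let $f:\Omega|Z|\ra Y$ be a map of infinite loop spaces. Its delooping $|Z|\ra BY$ induces a map from $Z$ to the \v{C}ech nerve of $*\ra BY$. In degree $n$ this is the map $Z_n\ra Y^n$ which applies $f$ to the $n$ consecutive edges. We denote its fibre by $Z^f_n$.

{\bf (2.3) Lemma.} {\em If $\pi_0Z_1\ra\pi_0\Omega|Z|$ is surjective, then $\Omega|Z^f|$ is the fibre of~$f$.}

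{\em Proof.} We first consider a map $M\ra U$ of $E_\infty$-monoids, with fibre $F$, which is surjective on $\pi_0$ and has grouplike target. We claim that the group completions form a fibre sequence $F^{\rm gp}\ra M^{\rm gp}\ra U$. Let $M_0$ be the preimage of the base component $U_0$. It is cofinal in $M$. By the group completion theorem \cite{MS}, $M_0^{\rm gp}$ is therefore the preimage of $U_0$ in $M^{\rm gp}$. So we may assume that $U$ is connected. Then $M\ra U$ is the realization of the map between the \v{C}ech nerves of $F\ra M$ and $*\ra U$, which in degree $k$ is the projection $F\times(\Omega U)^k\ra(\Omega U)^k$. Group completion commutes with finite products and with realization, and realization preserves cofibre sequences of connective spectra. This proves the claim.

We may discard the components of $Y$ which are not in the image of $f$. Then $Z_n\ra Y^n$ is surjective on $\pi_0$, as one sees by adding degeneracies of $1$-simplices. By the claim, $(Z^f_n)^{\rm gp}\ra Z_n^{\rm gp}\ra Y^n$ is a cofibre sequence of connective spectra. Now realize. As $|Z^f|$ and $|Z|$ are connected, they are already grouplike, and we obtain a fibre sequence $|Z^f|\ra|Z|\ra BY$. \eop

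In our applications the monoid structure is the direct sum. The hypothesis of Lemma~(2.3) holds because a triangle $X\ra0\ra X[1]$ shows that $-[X]=[X[1]]$.

\section*{\S 3 Complexes with Rational Cohomology}

In this section $R$ is one of the three $A$-algebras $A$, $A'$ and $0$. We compute the $K$-theory of perfect complexes over $R$ whose cohomology is given a form over $A$.

An {\em $n$-system} consists of bounded graded modules $W_{ij}$ for $0\le i\le j\le n$, covariantly functorial in $(i,j)$, and of maps $\partial$, natural in $i\le j\le l$, such that the sequences
\[\cdots\ra W^k_{ij}\ra W^k_{il}\ra W^k_{jl}\stackrel{\partial}{\ra}W^{k+1}_{ij}\ra\cdots\]
are exact. The cohomology $H(X)$ of an $n$-flag of perfect complexes is an $n$-system. If $W$ is an $n$-system in $\cH$, then $R\otimes_AW$ is again a system. Let $\cR_n=\cR_n(R)$ be the $\infty$-category of triples consisting of a flag $X\in S_n\Perf(R)$, an $n$-system $W$ in $\cH$ and an isomorphism of systems $H(X)\cong R\otimes_AW$. It is a fibre product of $\infty$-categories, and $\cR_\bullet$ is ordered for the same reason as an $S_\bullet$-construction.

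Thus $\cR_n(A)$ consists of the flags over $A$ all of whose cohomology modules lie in $\cH$, and $\cR_n(0)$ is the category of $n$-systems in $\cH$. For each $R$, the objects with $W$ concentrated in degree~$0$ form a copy of $S_n\cH$.

Call a map in $\cR_n$ a {\em cofibration} if on every $W^k_{ij}$ it is injective with cokernel in $\cH$. A cofibration is injective on $H(X)$. So, for a pushout of flags along a cofibration, the Mayer--Vietoris sequences break up into short exact sequences, and the cohomology is the base change of the pushout of the systems $W$. The latter is an extension of two systems in $\cH$, and hence is a system in $\cH$. Therefore $\cR_n$ is a Waldhausen $\infty$-category in the sense of \cite{Ba1}, and the simplicial operators are exact. A square with a cofibration as one leg is a pushout if and only if it is one on every $W^k_{ij}$.

{\bf (3.1) Lemma.} {\em The map $|\cR_\bullet^\simeq|\ra|K(\cR_\bullet)|$ is an equivalence. The same holds with $S_\bullet\cH$ in place of $\cR_\bullet$.}

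{\em Proof.} Let $\cE_m$ have the cofibrations of $\cR_m$ as objects and the pushout squares as morphisms. The source functor $\cE_m\ra\cR_m$ is a left fibration with fibre $\cR_m^\simeq$ over $0$, and the cofibre is a retraction. We have $(S_p\cR_m)^\simeq=(S_{p-1}\cR_m)^\simeq\times_{\cR_m^\simeq}\cE_m^\simeq$. Put $Y_p=|m\mapsto(S_p\cR_m)^\simeq|$. By Lemma~(2.1) and induction on $p$, the consecutive quotients give an equivalence $Y_p\simeq Y_1^p$. As $Y_1=|\cR^\simeq_\bullet|$ is connected, Proposition~1.5 in \cite{Se} gives $Y_1\simeq\Omega|Y_\bullet|$. This space is $|K(\cR_\bullet)|$, because looping commutes with realization for degreewise connected simplicial spaces. The same proof applies to $S_\bullet\cH$. \eop

For $k\in\ZZ$ and $1\le a<b\le n+1$, let $e_{kab}:\cH\ra\cR_n(A)\ra\cR_n$ be the exact functor which sends $U$ to the {\em interval flag} with $X_{0j}=U[-k]$ for $a\le j<b$, with identity maps between these terms, and with $X_{0j}=0$ otherwise.

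{\bf (3.2) Lemma.} {\em For all $n$ and $q$, the functors $e_{kab}$ induce an isomorphism $\bigoplus_{k,a,b}K_q(\cH)\cong K_q(\cR_n)$.}

{\em Proof.} We filter each object by interval flags, in three steps.

For the first step fix $k$ and put $M_j=W^k_{0j}$. The kernels, images and cokernels of the maps $M_i\ra M_j$ are images in the long exact sequences of $W$. So they lie in $\cH$. They are also exact functors of $W$, because a short exact sequence of acyclic complexes induces short exact sequences of cycles. Let $W^{\le k}_{ij}\subseteq W_{ij}$ be everything in degrees below $k$, the image of $W^k_{0j}$ in degree $k$, and zero in higher degrees. These submodules are stable under $\partial$, since $\partial:W_{jl}\ra W_{ij}[1]$ factors through $W_{0j}[1]$. The quotient $W^{\le k}_{ij}/W^{\le k-1}_{ij}$ is $\ker(M_i\ra M_j)$ in degree $k-1$ and $\coker(M_i\ra M_j)$ in degree $k$. Its long sequences are the exact kernel--cokernel sequences of the composites $M_i\ra M_j\ra M_l$. So each $W^{\le k}$ is a system in $\cH$.

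Let $X^{\le k}$ be the flag of the chain of canonical truncations of the $X_{0j}$. These truncations are perfect, as their cohomology modules are. The long exact sequences show that $H(X^{\le k})$ maps isomorphically onto $R\otimes_AW^{\le k}\subseteq H(X)$. We thus have a functorial filtration by cofibrations.

Its $k$-th quotient lies in the full subcategory $\cF$ of $\cR_n$ on which all $W_{0j}$ are concentrated in degree $k$. On $\cF$, both flags and systems amount to chains of modules. Hence $\cF$ is equivalent to the ordinary category of chains $0=M_0\ra M_1\ra\cdots\ra M_n$ for which all $\coker(M_i\ra M_j)$ lie in $\cH$. A termwise short exact sequence in $\cF$ is a cofibre sequence exactly when, for all $i\le j$, the connecting map of the snake lemma vanishes.

For the second step put $I_{ij}=\im(M_i\ra M_j)$, and define subchains $0=\Phi_0\subseteq\cdots\subseteq\Phi_n=M$ by $(\Phi_a)_j=I_{\min(a,j),j}$. The chain $N=\Phi_a/\Phi_{a-1}$ has $N_j=0$ for $j<a$, and
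\[N_j=\ker(M_j/I_{a-1,j}\twoheadrightarrow M_j/I_{aj})\quad\mbox{for }j\ge a .\]
Its transition maps are surjective from the index $a$ on.

For the third step put $N_{n+1}=0$, and define $0=\Psi_a\subseteq\cdots\subseteq\Psi_{n+1}=N$ by $(\Psi_b)_j=\ker(N_j\ra N_{\max(b,j)})$. Then $\Psi_b/\Psi_{b-1}$ is the interval flag $e_{kab}(U_{kab})$, where
\[U_{kab}=\ker(N_{b-1}\twoheadrightarrow N_b).\]

The inclusions $\Phi_{a-1}\subseteq\Phi_a$ and $\Psi_{b-1}\subseteq\Psi_b$ have vanishing snake maps. Indeed, for $i<a$ the quotient chain vanishes at $i$, and for $i\ge a$ the map from $i$ to $j$ in the subchain is onto. Further, all terms and all cokernels of transition maps of these chains are obtained from the $\coker(M_i\ra M_j)$ by repeatedly taking kernels of natural epimorphisms. So they are exact functors with values in $\cH$, and hence so are the kernels of the transition maps.

We have thus filtered the identity of $\cR_n$ by exact functors, with exact quotients $e_{kab}\circ U_{kab}$. By the $3\times3$ lemma, each step is an exact functor to the category of cofibre sequences. On the subcategory where $W^k_{0j}=0$ for $|k|>d$ the filtration is finite. There the additivity theorem (\cite{Wa}, \cite{Ba1}, \cite{FP}) gives $\id=\sum e_{kab}U_{kab}$ on $K_q$. On the other hand, $U_{kab}$ composed with an interval functor is the identity if the indices agree, and zero otherwise. Passing to the colimit over $d$ proves the lemma. \eop

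{\bf (3.3) Theorem.} {\em The inclusion $|S_\bullet\cH^\simeq|\ra|\cR_\bullet(R)^\simeq|$ is an equivalence. Consequently the following maps are equivalences:}
\[K(A)\longleftarrow\Omega|\cR_\bullet(A)^\simeq|\longrightarrow\Omega|\cR_\bullet(A')^\simeq|\longrightarrow\Omega|\cR_\bullet(0)^\simeq| .\]

{\em Proof.} By Lemma~(3.1) and the spectral sequence of a simplicial connective spectrum, it suffices to show that $K_q(S_\bullet\cH)\ra K_q(\cR_\bullet)$ is a quasi-isomorphism on normalized chain complexes for every $q$. By additivity $K_q(S_n\cH)=K_q(\cH)^n$, and the first normalized complex is $K_q(\cH)$, placed in degree~$1$.

For the second we use Lemma~(3.2). Degeneracies take interval functors to interval functors. The functor $e_{kab}$ is degenerate unless each of $1,\dots,n$ equals $a$ or $b$. So the non-degenerate ones are $U\mapsto U[-k]$ for $n=1$, and
\[U\mapsto\big(U[-k]\ra0\ra U[-k+1]\big)\]
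for $n=2$. The normalized complex is therefore
\[\textstyle\bigoplus_kK_q(\cH)\ra\bigoplus_kK_q(\cH)\]
in degrees $2$ and $1$. The differential sends an element of the $k$-th summand to the sum of its copies in the summands $k$ and $k-1$. This map is injective, and the summand $k=0$ maps isomorphically onto its cokernel. This proves the first assertion. The second follows, because $K(\cH)\ra K(A)$ is an equivalence by the resolution theorem and the Gillet--Waldhausen theorem (see Chapter~V in \cite{We}). \eop

\section*{\S 4 The $K$-Theory of Nearly Perfect Complexes}

Let $\cN_n$ be the space of triples $(C,W,\pi)$, where $C$ is an $n$-flag in $D(\La)$, $W$ is an $n$-system in $\cH$, and $\pi:H(\hat C)_T\ra W'$ is a map of systems which makes every $C_{ij}$ nearly perfect. The points of $\cN_1$ are the nearly perfect complexes. We call the points of $\cN_2$ {\em exact triangles of nearly perfect complexes}, and we define
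\[K^\np(\La):=\Omega|\cN_\bullet| .\]
The direct sum makes this an infinite loop space. Its group of components is the Grothendieck group of nearly perfect complexes with respect to exact triangles.

In the situation of Example~(1.4), a flag of nearly perfect complexes lies in $\cN_n$ as soon as the maps in its cohomology sequences are induced, on the divisible parts, by maps of the lattices $L_i$. Indeed, the axioms of a system can then be checked for $W$ after the faithfully flat extension $A\ra A'$, where they follow from (\ref{def}). So nothing is required of an exact triangle except that its maps respect the structure.

{\bf (4.1) Theorem.} {\em There is a canonical equivalence of infinite loop spaces
\[(\chi,\rho):K^\np(\La)\ra K(\La)\times K(A),\]
where $\rho$ is induced by $C\mapsto C_T$. The composite of $\chi$ with $K(\La)\ra K(\hL)$ is induced by $C\mapsto\hat C$. Its composite with $K(\La)\ra K(A)\simeq\Omega|\cR_\bullet(0)^\simeq|$ is canonically homotopic to the map induced by $C\mapsto H_C$. If $C$ is perfect and $W=0$, then $\chi(C)=[C]$.}

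{\em Proof.} Let $\cQ_n$ be the space of objects $X\in\cR_n(A)$ and $Z\in\cR_n(A')$ together with a cofibre sequence of flags $X'\ra Y\ra Z$ whose connecting map $Z\ra X'[1]$ is zero on cohomology. We send a point of $\cN_n$ to $X=C_T$ and $Y=\hat C_T$, with $Z$ the cone of $u_C$. By Lemma~(1.1) this gives
\begin{equation}\label{pb}
\cN_\bullet\simeq S_\bullet\cM^\simeq\times_{S_\bullet\Perf(A')^\simeq}\cQ_\bullet ,
\end{equation}
where $\cQ_\bullet$ maps to $S_\bullet\Perf(A')^\simeq$ by $Y$.

We first compute $|\cQ_\bullet|$. For $X\in\cR_n(A)$ consider the space of pairs consisting of $Z\in\cR_n(A')$ and a map $Z\ra X'[1]$ which is zero on cohomology. It is covariant in $X$, by composition. These spaces form a left fibration over $\cR_\bullet(A)$ whose space of objects is $\cQ_\bullet$, and forgetting all but $Z$ is a retraction onto the fibre over $0$. By Lemma~(2.1),
\[|\cQ_\bullet|\simeq|\cR_\bullet(A)^\simeq|\times|\cR_\bullet(A')^\simeq| .\]
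Now define simplicial maps
\[\cR_\bullet(A)^\simeq\times\cR_\bullet(A)^\simeq\stackrel{\sigma}{\longrightarrow}\cQ_\bullet\stackrel{\eta}{\longrightarrow}\cR_\bullet(0)^\simeq\times\cR_\bullet(0)^\simeq .\]
Here $\sigma(X_1,X_2)$ is the split sequence $X_1'\ra X_1'\oplus X_2'\ra X_2'$, and $\eta$ retains only the two systems in $\cH$. By Theorem~(3.3), both are equivalences on realizations. Thus $\sigma$ identifies $\Omega|\cQ_\bullet|$ with $K(A)\times K(A)$, and the map induced by $Y$ with $(x_1,x_2)\mapsto(x_1+x_2)'$.

Let $\cQ^0_\bullet\subseteq\cQ_\bullet$ be the part on which $Y$ lies in $S_\bullet\cT$. The right side of (\ref{pb}) equals $S_\bullet\cM^\simeq\times_{S_\bullet\cT^\simeq}\cQ^0_\bullet$. So Lemma~(2.2) gives
\[K^\np(\La)\simeq K(\hL)\times_{K(\cT)}\Omega|\cQ^0_\bullet| .\]
By Lemma~(2.3), the spaces $K(\cT)$ and $\Omega|\cQ_\bullet^0|$ are the fibres of the maps from $K(A')$ and $\Omega|\cQ_\bullet|$ to the discrete group $\Gamma$. Hence $\Omega|\cQ^0_\bullet|\simeq K(\cT)\times_{K(A')}\Omega|\cQ_\bullet|$. After the change of coordinates $(x_1,x_2)\mapsto(x_1+x_2,x_1)$ we obtain
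\[K^\np(\La)\simeq K(\hL)\times_{K(A')}\Omega|\cQ_\bullet|\simeq\big(K(\hL)\times_{K(A')}K(A)\big)\times K(A).\]

Finally, $T$ consists of central non-zero-divisors of both $\La$ and $\hL$, and $\La/s\La=\hL/s\hL$ for all $s\in T$. Under these conditions Karoubi's theorem states that the square of non-connective $K$-theory spectra of $\La$, $\hL$, $A$ and $A'$ is cartesian (see \S V.7 in \cite{We}, or \cite{Ta}). So the first factor above is $K(\La)$, and this defines $\chi$.

The descriptions of $\rho$ and of the composite to $K(\hL)$ are clear. The description of the composite to $K(A)$ follows from $\eta\sigma(X_1,X_2)=(H(X_1),H(X_2))$. If $C$ is perfect and $W=0$, then $u_C$ identifies the image of $C$ in $\cQ_1$ with $\sigma(C_T,0)$. This gives the last assertion. \eop

\section*{\S 5 Refined Euler Characteristics}

We now fix a ring homomorphism $A\ra B$. Paths in $K$-theory spaces are taken up to homotopy, so that they are the morphisms of Picard groupoids. Let $K(\La,B)$ be the fibre of $K(\La)\ra K(B)$. Its points are the pairs $(x,\theta)$, where $x\in K(\La)$ and $\theta$ is a path from $0$ to $x_B$.

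The group of components is the usual relative group $K_0(\La,B)$ (see \cite{BF} and \S5 in \cite{BB}). A generator $[P,\psi,Q]$ corresponds to any pair $(x,\theta)$ for which there is a path $k:x+[P]\ra[Q]$ in $K(\La)$ with
\begin{equation}\label{swan}
k_B\circ(\theta+\id)=[\psi].
\end{equation}
The boundary map $\partial:K_1(B)\ra K_0(\La,B)$ sends a loop $\varepsilon$ to $(0,\varepsilon)$.

Let $C$ be nearly perfect. Theorem~(4.1) provides a point $\chi(C)\in K(\La)$ and a path $h_C:[H_C]\ra\chi(C)_A$. A {\em trivialization} of $C$ is a path $\theta:0\ra[H_C]_B$, and we define
\[\chi^\rel(C,\theta):=\big(\chi(C),\,(h_C)_B\circ\theta\big)\in K_0(\La,B).\]
Clearly, for $\varepsilon\in K_1(B)$,
\begin{equation}\label{change}
\chi^\rel(C,\theta\circ\varepsilon)=\chi^\rel(C,\theta)+\partial\varepsilon .
\end{equation}

To make this class computable we describe $h_C$ over $A'$. The canonical truncations of $\hat C_T$, refined by the sequences (\ref{def}), form a filtration with quotients $(V^k)'[-k]$ and $(W^k)'[-k]$. The complex $(H_C)'$ has a filtration with the same quotients. Together they give a path $c_C:[H_C]'\ra[\hat C_T]$ in $K(A')$.

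{\bf (5.1) Lemma.} {\em Under the identification $\chi(C)_{\hL}=[\hat C]$ we have $(h_C)'=c_C$.}

{\em Proof.} Let $q\in\cQ_1$ be the image of $C$, and put $q_0=\sigma(V,W)$. Then $\eta(q)=\eta(q_0)$. Since $\eta$ is an equivalence on realizations, there is a unique path $p:[q_0]\ra[q]$ in $\Omega|\cQ_\bullet|$ which $\eta$ sends to the constant path. By construction, $(h_C)'$ is the image of $p$ under the map induced by $Y$.

Filter $Y=\hat C_T$ as above, and filter $X=C_T$ by its canonical truncations. This defines a simplex of $\cQ_\bullet$ with longest edge $q$ and with consecutive edges $\sigma(V^k[-k],0)$ and $\sigma(0,W^k[-k])$. All connecting maps in its systems vanish, and its image under $\eta$ depends only on $V$ and $W$. The same construction applies to $q_0$. The two simplices give a path $[q_0]\ra[q]$ which $\eta$ sends to the constant path. This path is therefore $p$, and its image under $Y$ is $c_C$. \eop

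Next we explain how an isomorphism between odd and even parts gives a trivialization. Let $P$ be a bounded complex of modules, over any ring, each of which is perfect. We define a path
\[\kappa_P:[P]+[P^-]\ra[P^+].\]
By means of the stupid filtration, we let $\kappa_P$ be the sum of the paths $\kappa_{P^i[-i]}$. For a single module $U$ we let $\kappa_{U[0]}$ be the identity. Let $D_i(U)$ be the acyclic complex $\id:U\ra U$ in degrees $i$ and $i+1$. We require $\kappa_{D_i(U)}$ to be the identity of $[U]$, once $[D_i(U)]$ is identified with $0$. This requirement determines each of $\kappa_{U[-i]}$ and $\kappa_{U[-i-1]}$ from the other, and so defines them all. By induction, $\kappa$ is compatible with isomorphisms of complexes, with direct sums and, for projective modules, with base change.

Given an isomorphism $\lambda:(H_C^-)_B\ra(H_C^+)_B$, let $\theta_\lambda$ be the unique trivialization with
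\[(\kappa_{H_C})_B\circ(\theta_\lambda+\id)=[\lambda].\]

Finally, let $C_1\ra C_2\ra C_3$ be an exact triangle of nearly perfect complexes. The long exact sequence of the $H_{C_j}$ is a $2$-simplex of $\cR_\bullet(0)$. By Theorem~(3.3) it gives a path $\gamma:[H_{C_1}]+[H_{C_3}]\ra[H_{C_2}]$ in $K(A)$, which depends on this long exact sequence alone. Suppose that the sequence comes from a cofibre sequence $H_{C_1}\ra H_{C_2}\ra H_{C_3}$ in $D(A)$, as it does when $A$ is semisimple or when the connecting maps vanish. Then the simplex lifts to $\cR_2(A)$, and $\gamma$ is the usual additivity path. For trivializations $\theta_j$ of the $C_j$, we call
\[\varepsilon=\big(\gamma_B\circ(\theta_1+\theta_3)\big)^{-1}\circ\theta_2\;\in K_1(B)\]
their {\em defect}.

{\bf (5.2) Theorem.} {\em Let $\La$ be any ring, $T$ a countable multiplicative set of central non-zero-divisors, and $A=\La_T\ra B$ any ring homomorphism.}\\
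(a) {\em The class $\chi^\rel(C,\theta)$ maps to the class of $\chi(C)$ in $K_0(\La)$. If $B=A$, the isomorphism $K_0(\La,A)\cong K_0(\hL,A')$ takes it to $([\hat C],c_C\circ\theta')$.}\\
(b) {\em Suppose that $\La$ is left Noetherian and that all finitely generated $A$-modules have finite projective dimension. Let $G(\La)$ be the $K$-theory space of finitely generated $\La$-modules. Then the image of $\chi^\rel(C,\theta)$ in $\pi_0$ of the fibre of $G(\La)\ra K(A)\ra K(B)$ is $([F\oplus N],\theta)$, where $F$ and $N$ are the graded modules of Proposition~(1.3).}\\
(c) {\em For every exact triangle of nearly perfect complexes, and for all trivializations $\theta_j$, with defect $\varepsilon$, we have
\[\chi^\rel(C_2,\theta_2)=\chi^\rel(C_1,\theta_1)+\chi^\rel(C_3,\theta_3)+\partial\varepsilon .\]}
(d) {\em Let $K^\np_0(\La,B)$ be the abelian group generated by the isomorphism classes of pairs $(C,\theta)$, with a relation $(C_2,\theta_2)=(C_1,\theta_1)+(C_3,\theta_3)$ for each exact triangle with trivial defect. Then $(C,\theta)\mapsto(\chi^\rel(C,\theta),[C_T])$ is an isomorphism
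\[K^\np_0(\La,B)\cong K_0(\La,B)\oplus K_0(A).\]
More generally, let $f:K^\np(\La)\ra K(B)$ be induced by $C\mapsto[H_C]_B$, so that $\cN^f_\bullet$ is the simplicial space of flags with trivialized quotients. Then $\Omega|\cN^f_\bullet|\simeq K(\La,B)\times K(A)$.}\\
(e) {\em In the situation of Example~(1.4), the class of $\chi(C)$ is the Euler characteristic of \cite{CKPS}. If $B=E[G]$ for a field $E$ of characteristic zero, then $\chi^\rel(C,\theta_\lambda)$ is the element $\chi^\rel(C,\lambda)$ of Theorem~(3.9) in \cite{BKS}.}

{\em Proof.} \\
(a) The first claim holds by definition. The second follows from Karoubi's theorem and Lemma~(5.1).

(b) We have $(F\oplus N)_T=H_C$. It suffices to show that $(\chi(C),h_C)$ and $([F\oplus N],\id)$ lie in the same component of the fibre of $G(\La)\ra K(A)$ over $[H_C]$. Let $\cD$ be the thick subcategory of $D(\hL)$ generated by the completions of finitely generated $\La$-modules. Completion maps our fibre to the fibre of $K(\cD)\ra K(A')$ over $[H_C]'$. There the two points lie in the same component. Indeed, the canonical truncations of $\hat C$ and the sequences (\ref{int}) give a path $[\hat F\oplus\hat N]\ra[\hat C]$ in $K(\cD)$ which lifts $c_C=(h_C)'$.

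It remains to see that the map of fibres is injective on components. The objects of $\cD$ are bounded and have resolutions by finitely generated free modules, so localization inverts $T$ on their mapping spectra. The same holds for $D^b({\rm mod}\,\La)$. By the localization and cofinality theorems (see \cite{TT}), the two sets of components are therefore torsors under $K_0$ of the subcategories of torsion objects in $D^b({\rm mod}\,\La)$ and in $\cD$. A torsion object $M$ of $\cD$ is killed by some $s\in T$, and so is a summand of the cone of $s$ on $M$. That cone has finitely generated cohomology over $\La$, since this is true for the generators of $\cD$. Hence restriction of scalars is a left inverse to completion on torsion objects, which proves injectivity.

(c) The triangle gives a path $\chi(C_1)+\chi(C_3)\ra\chi(C_2)$ in $K(\La)$. By the homotopy of Theorem~(4.1), the paths $h_{C_j}$ identify its image in $K(A)$ with $\gamma$. This proves the formula when the defect is trivial, and (\ref{change}) gives the general case.

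(d) By Lemma~(2.3), $\Omega|\cN^f_\bullet|$ is the fibre of $f$. By Theorem~(4.1), $f$ is the composite of the projection $K(\La)\times K(A)\ra K(\La)$ with $K(\La)\ra K(B)$. So its fibre is $K(\La,B)\times K(A)$. As $\cN^f_0$ is contractible, the abelian group $\pi_1|\cN_\bullet^f|$ is generated by $\pi_0\cN^f_1$, with one relation for each element of $\pi_0\cN_2^f$. A point of $\cN_1^f$ is a pair $(C,\theta)$. A point of $\cN_2^f$ is an exact triangle with trivializations $\theta_1$ and $\theta_3$, and its middle face carries $\gamma_B\circ(\theta_1+\theta_3)$. This is the stated presentation.

(e) By Theorem~(1.3) in \cite{BKS}, the class of \cite{CKPS} is $[P]$, where $P$ is a perfect complex in a cofibre sequence $C\ra P\ra W$. In particular $\hat C\simeq\hat P$. By the proof of Proposition~(3.8) in \cite{BKS}, the resulting map $H^i(\hat C)_\QQ\ra(W^i)'$ is $-\pi^i$. As $\QQ[G]$ is semisimple, we may split $P_\QQ\simeq V\oplus W$. After a change of sign on $W$, this splitting gives an isomorphism $q\cong q_0$ in the notation of the proof of Lemma~(5.1). It identifies $\chi(C)$ with the image of $[P]$ in $K(\hL)\times_{K(A')}K(A)$, which proves the first claim.

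For the second claim we begin with $E=\QQ$. We may compare the two classes in $K_0(\ZZ_l[G],\QQ_l[G])$ for each prime $l$. Let $\tilde P$ be a bounded complex of finitely generated projective $\ZZ_l[G]$-modules representing the $l$-component of $\hat C$. The splittings chosen in \S3 of \cite{BKS} amount to an isomorphism of complexes
\[\tilde P_{\QQ_l}\cong(H_C)_{\QQ_l}\oplus\bigoplus_iD_i(U_i)\]
which is compatible with (\ref{def}); here $U_i$ is the module of coboundaries in degree $i+1$. Their class is $[\tilde P^-,\lambda\oplus\id,\tilde P^+]$. By (a), our class is $([\tilde P],c\circ\theta_\lambda)$, where $c$ is the $l$-component of $c_C$. The inclusion of the first summand is a quasi-isomorphism which respects the filtrations and is the identity on their quotients, so it induces $c$. Since $\kappa$ respects direct sums and is the identity on each $D_i(U_i)$, we get
\[(\kappa_{\tilde P})_{\QQ_l}\circ(c\circ\theta_\lambda+\id)=[\lambda\oplus\id].\]
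The path $\kappa_{\tilde P}$ is defined over $\ZZ_l[G]$, so the two classes agree by (\ref{swan}).

For general $E$, the class of \cite{BKS} is defined by choosing an isomorphism $\tilde\lambda$ over $\QQ$ and adding $\partial[\tilde\lambda_E^{-1}\circ\lambda]$ to the image of the class for $\tilde\lambda$. Since $\theta_\lambda=(\theta_{\tilde\lambda})_{E[G]}\circ[\tilde\lambda_E^{-1}\circ\lambda]$, formula (\ref{change}) shows that our class is obtained in the same way. \eop

\begin{thebibliography}{CKPS}

\bibitem[Ba1]{Ba1} {\sc C.~Barwick}, On the algebraic $K$-theory of higher categories, {\em J. Topol.} {\bf 9} (2016), 245--347.

\bibitem[Ba2]{Ba2} {\sc C.~Barwick}, On exact $\infty$-categories and the Theorem of the Heart, {\em Compositio Math.} {\bf 151} (2015), 2160--2186.

\bibitem[Br]{Br} {\sc M.~Breuning}, Determinants of perfect complexes and Euler characteristics in relative $K_0$-groups, arXiv:0812.1556.

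\bibitem[BB]{BB} {\sc M.~Breuning} and {\sc D.~Burns}, Additivity of Euler characteristics in relative algebraic $K$-groups, {\em Homology Homotopy Appl.} {\bf 7} (2005), no.~3, 11--36.

\bibitem[Bu]{Bu} {\sc D.~Burns}, Equivariant Whitehead torsion and refined Euler characteristics, in: {\em Number theory}, CRM Proc. Lecture Notes {\bf 36}, Amer. Math. Soc., 2004, 35--59.

\bibitem[BF]{BF} {\sc D.~Burns} and {\sc M.~Flach}, Tamagawa numbers for motives with (non-commutative) coefficients, {\em Doc. Math.} {\bf 6} (2001), 501--570.

\bibitem[BKS]{BKS} {\sc D.~Burns}, {\sc B.~K\"ock} and {\sc V.~Snaith}, Refined and $l$-adic Euler characteristics of nearly perfect complexes, arXiv:math/0207123.

\bibitem[CKPS]{CKPS} {\sc T.~Chinburg}, {\sc M.~Kolster}, {\sc G.~Pappas} and {\sc V.~Snaith}, Nearly perfect complexes and Galois module structure, {\em Compositio Math.} {\bf 119} (1999), 133--155.

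\bibitem[FP]{FP} {\sc T.~M.~Fiore} and {\sc M.~Pieper}, Waldhausen additivity: classical and quasicategorical, arXiv:1207.6613.

\bibitem[Lu]{Lu} {\sc J.~Lurie}, {\em Higher Algebra}, 2017.

\bibitem[MS]{MS} {\sc D.~McDuff} and {\sc G.~Segal}, Homology fibrations and the ``group-completion'' theorem, {\em Invent. Math.} {\bf 31} (1976), 279--284.

\bibitem[Ne]{Ne} {\sc A.~Neeman}, The $K$-theory of triangulated categories, in: {\em Handbook of $K$-theory}, Springer, 2005, 1011--1078.

\bibitem[Pu]{Pu} {\sc V.~Puppe}, A remark on ``homotopy fibrations'', {\em Manuscripta Math.} {\bf 12} (1974), 113--120.

\bibitem[Se]{Se} {\sc G.~Segal}, Categories and cohomology theories, {\em Topology} {\bf 13} (1974), 293--312.

\bibitem[Ta]{Ta} {\sc G.~Tamme}, Excision in algebraic $K$-theory revisited, {\em Compositio Math.} {\bf 154} (2018), 1801--1814.

\bibitem[Th]{Th} {\sc R.~W.~Thomason}, The classification of triangulated subcategories, {\em Compositio Math.} {\bf 105} (1997), 1--27.

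\bibitem[TT]{TT} {\sc R.~W.~Thomason} and {\sc T.~Trobaugh}, Higher algebraic $K$-theory of schemes and of derived categories, in: {\em The Grothendieck Festschrift III}, Birkh\"auser, 1990, 247--435.

\bibitem[Wa]{Wa} {\sc F.~Waldhausen}, Algebraic $K$-theory of spaces, in: Lecture Notes in Math. {\bf 1126}, Springer, 1985, 318--419.

\bibitem[We]{We} {\sc C.~Weibel}, {\em The $K$-book}, Grad. Stud. Math. {\bf 145}, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
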